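# NEARLY PARAMETRIC ESTIMATION OF PARAMETERS IN ORDINARY DIFFERENTIAL EQUATIONS FROM ONE LONG AND NOISY TRAJECTORY

Claude

*Autonomous unpublished manuscript*

Most asymptotic theory for parameters in ordinary differential equations (ODEs) keeps the time interval fixed, because errors in the solution can grow exponentially with time. We let the length $T$ of the interval grow with the sample size $n$, and assume no stability, ergodicity or hyperbolicity. Our main result concerns identifiable systems with rational right-hand sides that are partially observed, at random times, in noise of unknown distribution. Unless the trajectory concentrates on an invariant algebraic subset, the parameters can be estimated with error $n^{-1/2}(\log n)^{O(1)}$ even when $T$ is proportional to $n$. The estimator is asymptotically normal with an estimable covariance matrix. For globally identifiable systems it is the solution of a linear system. The result covers the Lorenz equations with only the first coordinate observed. We also determine how large $T$ may be for general smooth systems. The rate $n^{-1/2}$ is attainable if $T\le n^{1-\varepsilon}$. If $T=n^{1+o(1)}$, consistency is attainable but a polynomial rate may not be. If $T\ge n^{1+\varepsilon}$, consistency may be impossible.

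**1. Introduction.** Many scientific models are systems of ODEs with unknown parameters, of which a few components are measured with noise. The parameters are usually estimated by nonlinear least squares, by matching the equations to a smooth of the data (Varah [24]), or by the generalized profiling procedure of Ramsay et al. [19]. On a fixed time interval these methods are well understood. Qi and Zhao [18] proved that generalized profiling is consistent, asymptotically normal and efficient. Root-$n$ results for other procedures are given by Brunel [2], Xue, Miao and Wu [25], Gugushvili and Klaassen [4] and Hall and Ma [5].

A large sample is often obtained by observing for longer rather than by observing faster. Lele [12] asked which of these two kinds of asymptotics is appropriate. Qi and Zhao kept $T$ fixed, partly because their bound on the approximation error contains a factor $e^{2KT}$. For chaotic systems the difficulty is real. At a fixed sampling rate and with Gaussian noise, the trajectory cannot in general be recovered (Lalley and Nobel [11]), and least squares can be inconsistent (McGoff and Nobel [17]). The review [16] singles out deterministic dynamics with observation noise as the case with the least developed theory.

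Existing results for growing $T$ either restrict the dynamics or let the sampling interval shrink. McGoff et al. [15] proved consistency of maximum likelihood, without a rate, for classes of mixing systems that include Axiom A systems. Horbelt and Timmer [7] found scaling laws for particular systems, largely by simulation. The work closest to ours is that of Kuang and Lin [10]. They treat equations that are linear in the parameters and construct instrumental variables by sample splitting. For a sampling interval $h$ and a signal with $s$ bounded derivatives, their error bound has order $h^{(s-1)/(2s+1)}+n^{-1/2}h^{-s/(2s+1)}$. This does not tend to zero when $h$ is fixed. We know of no earlier rate of convergence at a fixed sampling rate that holds for nonlinear ODEs with unrestricted dynamics, or that covers the Lorenz equations.

In this article we obtain such a rate, and it is parametric up to a power of $\log n$ (Theorem 3.3). Together with our other theorems, it gives the following answer to Lele's question, under the identifiability conditions of Section 3.

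| Length of the interval | Smooth systems | Rational systems |
|---|---|---|
| $T\le n^{1-\varepsilon}$ | rate $n^{-1/2}$ | rate $n^{-1/2}$ |
| $T=n^{1+o(1)}$ | consistency, but in general no polynomial rate | rate $n^{-1/2+o(1)}$, with only a logarithmic loss if $T=O(n)$ |
| $T\ge n^{1+\varepsilon}$ | in general no consistent estimator | a polynomial rate for $T=n^{1+\varepsilon}$, if $\varepsilon$ is small and the system is globally identifiable |

The procedure keeps the ODE penalty of generalized profiling but does not try to recover the trajectory. After the hidden states are eliminated, the penalty is a polynomial in the derivatives of the output. Random sampling allows unbiased estimation of products of Legendre coefficients of the output. Since the output is analytic in time, a polylogarithmic number of coefficients per unit of time makes the remaining bias negligible. Each local estimate may be very poor, but the average over the interval is accurate.

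The ingredients have a history. Ljung and Glad [14] showed that a globally identifiable model can be rewritten as a linear regression in derivatives of the output; see [3, 6] for algorithms and [1] for a recent use with noisy data. That random sampling prevents aliasing goes back to Shapiro and Silverman [21]. Removing bias by multiplying independent estimates is standard in functional estimation [20], and the Taylor series form that we use for Theorem 3.2 appears in Koltchinskii and Li [9]. Theorem 3.1 follows Kiefer and Wolfowitz [8] in replacing incidental parameters by their distribution. One lower bound uses moment matching, as in [13].

We now describe the model. Let $F$ and $H$ be known functions on an open set $\mathcal O\subset\mathbb R^d\times\mathbb R^p$, and consider

$$\dot x=F(x,\theta),\qquad y=H(x,\theta)\in\mathbb R^q,\qquad 0\le t\le T. \tag{1.1}$$

The true parameter $\theta_0$ and the initial value are unknown, and $T=T_n$ is a positive integer. We observe i.i.d. pairs $(t_i,Y_i)$, $i\le n$, where $t_i$ has a known density $f$ on $[0,T]$ and $E[Y_i\mid t_i]=y(t_i)$. The sampling rate is $\rho=n/T$.

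We cut $[0,T]$ into the *windows* $[l-1,l)$, $l=1,\dots,T$. For $z=(x,\theta)$, let $y_z$ be the output on $[0,1]$ of the solution started at $z$. Put $z_l=(x(l-1),\theta_0)$ and $y_l=y_{z_l}$.

EXAMPLE 1 (Lorenz equations). Let $\sigma,b>0$ and

$$\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=x_1(r-x_3)-x_2,\qquad \dot x_3=x_1x_2-bx_3,$$

and suppose that only $v=x_1$ is observed. With $W=\sigma x_3$,

$$vW=-\ddot v-(\sigma+1)\dot v+\sigma(r-1)v,\qquad \dot W+bW=v(\dot v+\sigma v). \tag{1.2}$$

Eliminating $W$ gives $\psi_0+\beta^\top\psi=0$, where

$$\begin{aligned}\psi_0&=v\dddot v-\dot v\ddot v+v\ddot v-\dot v^2+v^3\dot v,\\ \psi&=(v\ddot v-\dot v^2+v^4,\ v\ddot v,\ v\dot v,\ v^2),\\ \beta&=(\sigma,\ b,\ b(\sigma+1),\ b\sigma(1-r)).\end{aligned}$$

EXAMPLE 2 (FitzHugh–Nagumo equations). Let $c\ne0$, $\dot v=c(v-v^3/3+R)$ and $\dot R=-(v-a+bR)/c$, with only $v$ observed. Then $\psi_0+\beta^\top\psi=0$ with

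$$\psi_0=-\ddot v-v,\qquad \psi=(1,\ v-v^3/3,\ (1-v^2)\dot v,\ -\dot v),\qquad \beta=(a,b,c,b/c).$$

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2[0,1]$. The orthonormal Legendre polynomials on $[0,1]$ are $\phi_0,\phi_1,\dots$, and $c_j(z)=\int_0^1\phi_jy_z\,dt$. Outside Example 2, $c$ and $C$ denote positive constants that do not depend on $n$, $T$ or $l$.

Section 2 describes the procedure. Section 3 gives the rates of convergence and asymptotic normality, and Section 4 gives the lower bounds. The main proofs are in Section 5.

**2. The cross-fitted penalty procedure.** We call the system *rational* if the components of $F$ and $H$ are quotients of polynomials whose denominators do not vanish on $\mathcal O$. In that case the functions $H_j=(F\cdot\nabla_x)^jH$ are rational, and $y^{(j)}(t)=H_j(x(t),\theta)$.

Let $\mathbb K$ be the field generated over $\mathbb R$ by the components of all the $H_j$. As is usual in differential algebra [6], the system is *locally identifiable* if every component $\theta_i$ is algebraic over $\mathbb K$, and *globally identifiable* if every $\theta_i$ belongs to $\mathbb K$.

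Local identifiability holds as soon as the derivative of $z\mapsto y_z$ is injective at one point. Indeed, the output and its variations are analytic in time, so the differentials of the $H_j$ then have rank $d+p$ at that point. Hence $d+p$ of their components are algebraically independent, and $\mathbb R(x,\theta)$ is algebraic over $\mathbb K$.

An *input–output relation* of order $m\ge1$ is a vector $P$ of polynomials such that $P(H_0(z),\dots,H_m(z),\theta)=0$ for all $z=(x,\theta)\in\mathcal O$. We write $P[y,\theta]=P(y,\dot y,\dots,y^{(m)},\theta)$ and $w(t)=t^m(1-t)^m$, and we define

$$\Gamma(z)=\int_0^1 w\,\partial_\theta P[y_z,\theta]^\top\partial_\theta P[y_z,\theta]\,dt .$$

Here $\partial_\theta$ acts only on the last argument of $P$.

LEMMA 1. *A locally identifiable rational system has an input–output relation $P$ and a proper algebraic subset $Z\subset\mathcal O$, invariant under the flow, such that $\Gamma(z)$ is positive definite for $z\notin Z$. If the system is globally identifiable, $P$ can be taken affine in $\theta$.*

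PROOF. Clear the denominators in the minimal polynomial of $\theta_i$ over $\mathbb K$. This gives a relation $P_i(H_0,\dots,H_m,\theta_i)=0$, which has degree one in $\theta_i$ if $\theta_i\in\mathbb K$. A minimal polynomial has simple roots, so $\Delta_i=\partial_{\theta_i}P_i(H_0,\dots,H_m,\theta_i)$ is a nonzero rational function of $z$.

For $P=(P_1,\dots,P_p)$, the matrix $\Gamma(z)$ is diagonal. By analyticity, its $i$th entry vanishes exactly when $(F\cdot\nabla_x)^j\Delta_i(z)=0$ for all $j\ge0$. These equations define a proper invariant algebraic set, and we let $Z$ be the union of these sets over $i$. $\square$

Given $P$, define the penalty

$$J(\theta)=\frac1T\sum_{l=1}^TJ_l(\theta),\qquad J_l(\theta)=\frac12\int_0^1w\,|P[y_l,\theta]|^2dt .$$

It vanishes at $\theta_0$. Expanding the square gives

$$J_l(\theta)=\sum_Mq_M(\theta)I_{Ml},\qquad I_{Ml}=\int_0^1w\prod_{a=1}^s\partial_ay_l\,dt. \tag{2.1}$$

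The sum is over finitely many monomials $M=\prod_{a\le s}\partial_ay$, and the $q_M$ are known polynomials. Each $\partial_a$ is a derivative of order at most $m$ of one component. Let $D\ge2$ bound the degrees $s$, and put $k=\lceil(\log n)^2\rceil$. The procedure is as follows.

(1) Draw a Poisson variable $N$ with mean $n/2$. Assign each of the first $N$ observations at random to one of $D$ folds.

(2) For each window $l$ and fold $a$, compute

$$\hat c_{laj}=\sum_i\frac{Y_i\,\phi_j(t_i-l+1)}{\lambda(t_i)},\qquad \hat y_{la}=\sum_{j=0}^k\hat c_{laj}\phi_j,\qquad \lambda=\frac{nf}{2D}.$$

The first sum is over the observations in that window and fold.

(3) In (2.1), replace $I_{Ml}$ by $\hat I_{Ml}=\int_0^1w\prod_a\partial_a\hat y_{la}\,dt$, so that each factor comes from a different fold. Call the results $\hat J_l$ and $\hat J=T^{-1}\sum_l\hat J_l$.

(4) Let $\hat\theta$ be the stationary point of $\hat J$ nearest to a preliminary estimator $\tilde\theta$. If there is none, put $\hat\theta=\tilde\theta$.

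If $P$ is affine in $\theta$, then $\hat J$ is quadratic and step (4) is a linear system. No preliminary estimator, initial guess or ODE solver is then needed.

The event $N>n$ has probability at most $e^{-n/6}$, so in the analysis we may regard the sample as part of an infinite i.i.d. sequence. The folds are then independent marked Poisson processes with intensity $\lambda$, and the data in different windows are independent. The $r$th cumulant of a sum $\sum_iu(t_i,Y_i)$ over one fold is

$$\int E[u(t_1,Y_1)^r\mid t_1=t]\,\lambda(t)\,dt. \tag{2.2}$$

In particular $E\hat c_{laj}=c_j(z_l)$, whatever the sampling rate.

The following preliminary estimator is available for any system, rational or not. Let $\mathcal K$ be a compact set containing the $z_l$. Enumerate the monomials $\mu_1(z),\mu_2(z),\dots$ in the components of $c_0(z),c_1(z),\dots$. For each $\mu_s$, use as many folds as its degree, estimate its $a$th factor from fold $a$, and average the product over the windows. Call the result $\hat\mu_s$. Let $\mathcal M$ be the set of probability measures $\nu$ on $\mathcal K$ under which $\theta$ takes a single value $\theta(\nu)$. We put $\tilde\theta=\theta(\tilde\nu)$, where $\tilde\nu$ is a measurable minimizer over $\mathcal M$ of

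$$\sum_s2^{-s}\min\Big\{1,\Big|\hat\mu_s-\int\mu_s\,d\nu\Big|\Big\}. \tag{2.3}$$

**3. Consistency, rates of convergence and asymptotic normality.** The bounds in the three theorems below are uniform over the trajectories and noise distributions that satisfy the assumptions with the same constants.

ASSUMPTION 1. We have $c\le Tf(t)\le C$ on $[0,T]$. For every $j$, the moment $E[|Y_i|^j\mid t_i]$ is bounded by a constant.

ASSUMPTION 2. $F$ and $H$ are continuously differentiable. The points $z_l$ lie in a known compact set $\mathcal K\subset\mathcal O$, and the solution started at any point of $\mathcal K$ exists in $\mathcal O$ for $0\le t\le1$.

We call $z=(x,\theta)\in\mathcal K$ *identifying* if $y_{z'}=y_z$ with $z'=(x',\theta')\in\mathcal K$ implies $\theta'=\theta$.

ASSUMPTION 3. There are a compact set $A$ of identifying points and a number $\tau>0$ such that at least $\tau T$ of the $z_l$ lie in $A$.

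REMARK 1.

(1) The noise may have any level, and its unknown distribution may depend on time. Binary and count data are allowed.

(2) The identifiability assumption in [18] makes every point identifying. On a long interval some condition like Assumption 3 is needed. For example, an equilibrium carries no information on a common factor of the right-hand side.

(3) We never use the relation between $z_l$ and $z_{l+1}$. The theorems therefore also apply when the windows come from different subjects, each with its own unknown initial value.

THEOREM 3.1. *Under Assumptions 1–3, if $T\le n^{1+o(1)}$, then $\tilde\theta$ is consistent.*

To obtain a rate for smooth systems, we require that $\theta$ be a smooth function of the output near $A$.

ASSUMPTION 4. There are an integer $k_0$ and $C^\infty$ functions $\Psi_0\ge0$ and $\Psi_1$, with bounded derivatives of every order, such that $\mathbf c(z)=(c_0(z),\dots,c_{k_0}(z))$ satisfies

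$$\Psi_1(\mathbf c(z))=\theta\,\Psi_0(\mathbf c(z))\ \text{ on }\mathcal K,\qquad \Psi_0(\mathbf c(z))>0\ \text{ on }A.$$

This assumption implies that the points of $A$ are identifying. It follows from identifiability and nonsingularity conditions of the kind used in [18].

LEMMA 2. *Let $F,H$ be $C^\infty$. Suppose that each $z\in A$ is the only point of $\mathcal K$ with output $y_z$, and that the derivative of $z\mapsto y_z$ is injective on $A$. Then Assumption 4 holds.*

PROOF. Fix $z\in A$. For large $k_0$, the map $\mathbf c$ is an immersion at $z$. So there are a neighborhood $U$ of $z$ and a smooth function $\vartheta$ near $\mathbf c(z)$ with $\vartheta(\mathbf c(z'))=\theta'$ on $U$. By compactness, after increasing $k_0$ we also have $\mathbf c(z)\notin\mathbf c(\mathcal K\setminus U)$.

Take a bump function $\chi\ge0$ around $\mathbf c(z)$, supported in the domain of $\vartheta$ and away from $\mathbf c(\mathcal K\setminus U)$. The pair $(\chi,\chi\vartheta)$ satisfies the required identity on $\mathcal K$. Add finitely many such pairs to cover $A$. $\square$

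THEOREM 3.2. *Under Assumptions 1–4, if $T\le n^{1-\varepsilon}$ for some $\varepsilon>0$, there is an estimator with error $O_p(n^{-1/2})$.*

We come to the main result. Put $B=(4m+3)D$ and

$$\epsilon_n^2=\frac1n\Big\{1+k^B\big(\rho^{-1}+\rho^{1-D}\big)\Big\},$$

and define

$$\hat\Gamma=\nabla^2\hat J(\hat\theta),\qquad \hat\Sigma=\frac1{T^2}\sum_{l=1}^T\nabla\hat J_l(\hat\theta)\nabla\hat J_l(\hat\theta)^\top .$$

THEOREM 3.3. *Let the system be rational and locally identifiable, and take $P$ and $Z$ from Lemma 1. Suppose that Assumptions 1–3 hold with $A\cap Z=\emptyset$, and that $T\le n^{1+o(1)}$.*

(i) *We have $\hat\theta-\theta_0=O_p(\epsilon_n)$. In particular,*

$$\hat\theta-\theta_0=\begin{cases}O_p\big(n^{-1/2}(\log n)^B\big)&\text{if }T=O(n),\\ O_p\big(n^{-1/2}\big)&\text{if }T\le n/(\log n)^{2B}.\end{cases}$$

(ii) *If also $n^\varepsilon\le T\le Cn$ for some $\varepsilon>0$, and $\operatorname{Cov}(Y_i\mid t_i)\succeq cI$, then*

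$$\hat\Sigma^{-1/2}\hat\Gamma(\hat\theta-\theta_0)\Rightarrow N(0,I_p).$$

(iii) *Both conclusions hold for equally spaced times $t_i=iT/n$ with independent errors, provided that $\rho\ge k^5$. Here $\hat y_{la}$ is the least squares polynomial of degree $k$ for the observations in window $l$ with $i\equiv a \pmod D$, and $\hat c_{laj}$ are its coefficients.*

*More generally, under Assumptions 1 and 2, the conclusions hold for any input–output relation $P$ and any consistent $\tilde\theta$, whenever $\epsilon_n\to0$ and*

$$\frac1T\sum_{l=1}^T\Gamma(z_l)\succeq\gamma I\qquad\text{for some }\gamma>0. \tag{3.1}$$

*If $P$ is affine in $\theta$, no preliminary estimator is needed.*

REMARK 2.

(1) In the globally identifiable case, every point of $\mathcal K\setminus Z$ is identifying, because $P_i$ can be solved for $\theta_i$ at some time. The only condition on the trajectory is then that a positive fraction of the $z_l$ stay a fixed distance from $Z$. If their empirical distribution has a limit, it is enough that the limit is not carried by $Z$.

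(2) In the same case, the error has a polynomial rate for $T\le n^{D/(D-1)-\varepsilon}$. The average gap between observations may thus grow as a power of $n$.

(3) Exponential, trigonometric and power nonlinearities can be made rational by adding states. The theorem applies to the enlarged system if that system is identifiable.

In the two examples, condition (3.1) can be checked completely. Let $\hat G$ and $\hat g$ be the estimates, formed as in step (3), of

$$G=\frac1T\sum_l\int_0^1w\,\psi\psi^\top dt,\qquad g=\frac1T\sum_l\int_0^1w\,\psi\psi_0\,dt,$$

where $\psi$ and $\psi_0$ are evaluated at $y_l$. Put $\hat\beta=-\hat G^{-1}\hat g$, and read off an estimate of $\theta$ from $\hat\beta$.

COROLLARY 3.4. *Consider any bounded solution of Example 1 or Example 2 such that*

$$\liminf_{T\to\infty}\frac1T\int_0^T\dot v^2dt>0. \tag{3.2}$$

*Under Assumption 1, if $T\to\infty$ and $\epsilon_n\to0$, this estimate has error $O_p(\epsilon_n)$. If it is used as $\tilde\theta$, the conclusions of Theorem 3.3 hold.*

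REMARK 3. All forward solutions of the Lorenz equations are bounded. For $(\sigma,r,b)=(10,28,8/3)$, Tucker [23] proved that there is a strange attractor which is the support of an SRB measure. Condition (3.2) holds throughout the basin of that measure. Nothing else about the attractor is needed.

**4. The limits of estimation when $T\to\infty$.** The restrictions on $T$ in Theorems 3.1 and 3.2 cannot be relaxed, and rationality in Theorem 3.3 cannot be replaced by smoothness. In this section the times are uniform on $[0,T]$, the errors are standard Gaussian, and the data come from a single solution of (1.1).

THEOREM 4.1. (i) *Suppose that $\log T/\log n\to1$. There are a $C^\infty$ system with $p=1$, sets $\mathcal K$ and $A$ for which Assumption 4 holds, and numbers $\delta_n=n^{-o(1)}$ such that*

$$\liminf_{n\to\infty}\ \inf_{\hat\theta}\ \sup\ \Pr\big(|\hat\theta-\theta_0|\ge\delta_n\big)\ge\tfrac12 .$$

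*The infimum is over all estimators. The supremum is over the trajectories that satisfy Assumptions 2 and 3 with $\tau=1/3$.*

(ii) *If $T\ge n^{1+\varepsilon}$ for some $\varepsilon>0$, the same statement holds with $\delta_n=1$.*

REMARK 4.

(1) The exponent $1/2$ in Theorem 3.3 is optimal in general. If a component of $\theta$ is an additive offset in $H$, changing it by $n^{-1/2}$ gives a bounded Kullback–Leibler divergence. In the setting of Remark 1(3), the same holds for every component of $\theta$ in every system, with the initial values held fixed.

(2) We do not know whether the logarithmic factor is necessary when $T\asymp n$, and we make no claim of efficiency. Our proof in this regime uses random times with a known density. Equally spaced observations at a fixed spacing are not covered.

**5. Proofs.**

PROOF OF THEOREM 3.1. Let $\nu_T$ be the empirical distribution of the $z_l$. By (2.2) and independence of the folds, $E\hat\mu_s=\int\mu_s\,d\nu_T$.

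If $\mu_s$ has degree $D$, each of its estimated factors has bounded mean and variance at most $C_s/\rho$. Their product has variance at most $C_s(\rho^{-1}+\rho^{-D})$. The windows are independent, so

$$\operatorname{Var}\hat\mu_s\le C_sn^{-1}(1+\rho^{1-D})\to0 .$$

Thus (2.3), evaluated at $\nu_T$, tends to zero in probability. By the triangle inequality, so does $d(\tilde\nu,\nu_T)$, where

$$d(\nu,\nu')=\sum_s2^{-s}\min\Big\{1,\Big|\int\mu_s\,d(\nu-\nu')\Big|\Big\}.$$

The sets $\mathcal M$ and $\mathcal M_A=\{\nu\in\mathcal M:\nu(A)\ge\tau\}$ are weakly compact, $d$ is continuous, and $\nu_T\in\mathcal M_A$. Suppose that $\nu\in\mathcal M_A$, $\nu'\in\mathcal M$ and $d(\nu,\nu')=0$. The Legendre coefficients separate the points of the compact set $\{y_z:z\in\mathcal K\}$. By the Stone–Weierstrass theorem, $y_z$ has the same distribution under $\nu$ and $\nu'$.

Hence some point of $A$ with parameter $\theta(\nu)$ has the same output as a point of $\mathcal K$ with parameter $\theta(\nu')$. This forces $\theta(\nu)=\theta(\nu')$. By compactness, for each $\eta>0$ the function $d$ has a positive lower bound on the pairs in $\mathcal M_A\times\mathcal M$ with $|\theta(\nu)-\theta(\nu')|\ge\eta$. The theorem follows. $\square$

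PROOF OF THEOREM 3.2. Take an integer $D\ge1/\varepsilon$ and use $D+1$ folds, numbered $0,\dots,D$. Let $\hat{\mathbf c}_{la}$ be the estimate of $\mathbf c_l=\mathbf c(z_l)$ from fold $a$. By (2.2), the $r$th cumulants of its components are $O(\rho^{1-r})$. Since $\rho\ge1$, we get $E|\hat{\mathbf c}_{la}-\mathbf c_l|^r\le C_r\rho^{-r/2}$ for every $r$.

With $\Psi=(\Psi_0,\Psi_1)$, define

$$U_l=\sum_{j=0}^D\frac1{j!}\Psi^{(j)}(\hat{\mathbf c}_{l0})\big[\hat{\mathbf c}_{l1}-\hat{\mathbf c}_{l0},\dots,\hat{\mathbf c}_{lj}-\hat{\mathbf c}_{l0}\big].$$

Given fold $0$, the mean of $U_l$ is the Taylor polynomial of $\Psi$ at $\hat{\mathbf c}_{l0}$, evaluated at $\mathbf c_l$. Therefore

$$|EU_l-\Psi(\mathbf c_l)|\le C\rho^{-(D+1)/2}\le Cn^{-1/2}.$$

The moment bounds and Hölder's inequality also give $E|U_l-\Psi(\mathbf c_l)|^2\le C/\rho$. By independence,

$$\frac1T\sum_lU_l=\frac1T\sum_l\Psi(\mathbf c_l)+O_p(n^{-1/2}).$$

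The main term has the form $(\kappa,\kappa\theta_0)$, with $\kappa\ge\tau\min_A\Psi_0\circ\mathbf c>0$. The ratio of the two parts of $\sum_lU_l$ is the required estimator. $\square$

For Theorem 3.3 we need two lemmas. They concern rational systems under Assumptions 1 and 2, and apply to both designs. Let $\Pi$ be the orthogonal projection on polynomials of degree at most $k$. Markov's inequality for derivatives and the bound $\sum_{j\le k}\phi_j^2\le(k+1)^2$ give

$$\|g\|_{C^j}\le C_jk^{2j+1}\|g\|\qquad\text{if }\deg g\le k. \tag{5.1}$$

The solutions started in $\mathcal K$ stay in a compact subset of $\mathcal O$ for $0\le t\le1$. By the existence theorem for holomorphic ODEs, $y_z$ and its derivatives in $\theta$ extend to uniformly bounded holomorphic functions on a fixed complex neighborhood of $[0,1]$. Their Legendre coefficients therefore decay geometrically. So for each such function $u$ and each fixed $j$,

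$$\|u-\Pi u\|_{C^j}\le Ce^{-ck}. \tag{5.2}$$

Note that $e^{-ck}$ is smaller than every power of $n$. Write $\bar y_{la}=E\hat y_{la}$ and $e_{la}=\hat y_{la}-\bar y_{la}$.

LEMMA 3. *The $e_{la}$ are independent, and the following hold.*

(a) $\|\bar y_{la}-y_l\|_{C^{2m}}\le Ce^{-ck}$.

(b) *For every $g\in L^2$, $E\langle g,e_{la}\rangle^2\le C\|\Pi g\|^2/\rho$. If $\operatorname{Cov}(Y_i\mid t_i)\succeq cI$, then also $E\langle g,e_{la}\rangle^2\ge c\|\Pi g\|^2/\rho$.*

(c) *We have $E\|e_{la}\|_{C^m}^2\le Ck^{4m+3}/\rho$. If $\rho$ is bounded below, then $E\|e_{la}\|_{C^m}^4\le k^C/\rho^2$.*

PROOF. For random times, $\bar y_{la}=\Pi y_l$, so (a) is (5.2). By (2.2),

$$E\langle g,e_{la}\rangle^2=\int_0^1\frac{E[(Y_1^\top\Pi g(t))^2\mid t_1=l-1+t]}{\lambda(l-1+t)}\,dt,$$

which gives (b). Hence $E\|e_{la}\|^2\le Ck/\rho$. Each Legendre coefficient of $e_{la}$ has fourth cumulant at most $Ck\rho^{-3}$, and so has fourth moment at most $C(k\rho^{-3}+\rho^{-2})$. Now (c) follows from (5.1).

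For equally spaced times, a fold is a grid $\{s_i\}$ in $[0,1]$ with spacing $h=D/\rho$. Put $\|g\|_h^2=h\sum_i|g(s_i)|^2$. If $\deg g\le k$, then by (5.1)

$$\big|\|g\|_h^2-\|g\|^2\big|\le Ch\|g\|_{C^0}\|g\|_{C^1}\le Chk^4\|g\|^2 .$$

Since $\rho\ge k^5$, the two norms are uniformly equivalent on these polynomials for large $n$. The function $\bar y_{la}$ is the projection of $y_l$ in the discrete norm. Hence $\|\bar y_{la}-\Pi y_l\|\le C\|y_l-\Pi y_l\|_\infty$, and (a) follows from (5.1) and (5.2).

Let $\tilde g$ be the polynomial that represents the functional $\langle g,\cdot\rangle$ in the discrete inner product. Then $\|\tilde g\|_h\asymp\|\Pi g\|$ and $\langle g,e_{la}\rangle=h\sum_i\tilde g(s_i)^\top\xi_i$, where the $\xi_i$ are the errors. This gives (b). It also gives $E\langle g,e_{la}\rangle^4\le C\|\Pi g\|^4/\rho^2$, and (c) follows as before. $\square$

LEMMA 4. *For each monomial $M$ of degree at most $D$ and order at most $m$,*

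$$|E\hat I_{Ml}-I_{Ml}|\le Ce^{-ck},\qquad \operatorname{Var}\hat I_{Ml}\le C\big\{\rho^{-1}+k^B(\rho^{-2}+\rho^{-D})\big\}.$$

*Consequently $T^{-1}\sum_l(\hat I_{Ml}-I_{Ml})=O_p(\epsilon_n)$. If $\rho$ is bounded below, then $E|\hat I_{Ml}-E\hat I_{Ml}|^4\le k^C/\rho^2$.*

PROOF. Expand the product:

$$\hat I_{Ml}=\sum_{S\subset\{1,\dots,s\}}R_S,\qquad R_S=\int_0^1w\prod_{a\in S}\partial_ae_{la}\prod_{a\notin S}\partial_a\bar y_{la}\,dt. \tag{5.3}$$

The folds are independent, so the terms with $S\ne\emptyset$ have mean zero and are uncorrelated. The term $R_\emptyset$ differs from $I_{Ml}$ by $O(e^{-ck})$, by Lemma 3(a).

For $S=\{a\}$, integrate by parts to move the derivative off $e_{la}$. There are no boundary terms, because $w$ has zeros of order $m$ at both endpoints. We obtain $R_{\{a\}}=\langle g_a,e_{la}\rangle$, where $g_a$ is bounded by Lemma 3(a). Hence $ER_{\{a\}}^2\le C/\rho$.

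For every $S$ we have $|R_S|\le C\prod_{a\in S}\|e_{la}\|_{C^m}$. Independence and Lemma 3(c) give $ER_S^2\le C(k^{4m+3}/\rho)^{|S|}$, which we use for $|S|\ge2$. They also give the bound on the fourth moment. Finally, the windows are independent and $T\rho=n$, so the average has variance $O(\epsilon_n^2)$. $\square$

PROOF OF THEOREM 3.3. The function $\Gamma$ is continuous and nonnegative definite, and it is positive definite on the compact set $A$. So Assumption 3 implies (3.1). Also $\epsilon_n\to0$, and $\tilde\theta$ is consistent by Theorem 3.1. For equally spaced times the proof of that theorem still applies, since by Lemma 3 the estimated coefficients have bias $O(e^{-ck})$ and variance $O(1/\rho)$. It remains to prove the general statement, and we treat both designs together.

*The rate.* Since $P[y_l,\theta_0]=0$, we have $\nabla J_l(\theta_0)=0$ and $\nabla^2J_l(\theta_0)=\Gamma(z_l)$. The polynomial $J$ has bounded coefficients. By (3.1), there is a fixed $\eta>0$ such that $\nabla^2J\succeq(\gamma/2)I$ on the ball of radius $\eta$ about $\theta_0$.

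By Lemma 4, the coefficients of $\hat J-J$ are $O_p(\epsilon_n)$. Therefore $\nabla\hat J(\theta_0)=O_p(\epsilon_n)$ and, with probability tending to one, $\nabla^2\hat J\succeq(\gamma/4)I$ on the ball. It follows that, with probability tending to one, $\hat J$ has exactly one stationary point in the ball, at distance at most $4|\nabla\hat J(\theta_0)|/\gamma$ from $\theta_0$.

When this point and $\tilde\theta$ are both within $\eta/3$ of $\theta_0$, it is the stationary point nearest to $\tilde\theta$. If $\hat J$ is quadratic, it is the only stationary point. This proves (i).

*A lower bound on the variance.* Assume the conditions of (ii), and put

$$S_l=\sqrt\rho\,\nabla\hat J_l(\theta_0),\qquad \Sigma=\frac1T\sum_l\operatorname{Cov}S_l .$$

The $S_l$ are independent. By Lemma 4, $|ES_l|\le C\sqrt\rho\,e^{-ck}$ and $E|S_l|^4\le k^C$. We claim that $\Sigma\succeq cI$.

Fix a unit vector $u$. Apply (5.3) to every monomial in $u^\top\nabla\hat J_l(\theta_0)$ and collect the terms that contain a single factor $e_{la}$. Their sum has the form $\sum_a\langle g_{la},e_{la}\rangle$, and it is uncorrelated with the remaining terms. By Lemma 3(b),

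$$\operatorname{Var}(u^\top S_l)\ge c\sum_a\|\Pi g_{la}\|^2. \tag{5.4}$$

Let $h_l$ be the derivative of $y_z$ at $z_l$ when $\theta$ moves in the direction $u$ and the initial state is held fixed. Differentiate the identity $P[y_z,\theta]=0$. This shows that the derivative of $y\mapsto P[y,\theta_0]$ at $y_l$ in the direction $h_l$ is $-\partial_\theta P[y_l,\theta_0]u$. Since $P[y_l,\theta_0]=0$, the functional

$$\Phi(y)=\int_0^1w\,P[y,\theta_0]^\top\partial_\theta P[y,\theta_0]u\,dt$$

has derivative $-u^\top\Gamma(z_l)u$ at $y_l$ in the direction $h_l$.

Now $u^\top\nabla\hat J_l(\theta_0)$ is obtained from $\Phi$ by putting $\hat y_{la}$ in the $a$th factor of each monomial. So $\sum_a\langle g_{la},\Pi h_l\rangle$ is the derivative of this expression at $(\bar y_{la})_a$ when every argument moves in the direction $\Pi h_l$. By Lemma 3(a) and (5.2),

$$\sum_a\langle\Pi g_{la},h_l\rangle=-u^\top\Gamma(z_l)u+O(e^{-ck}).$$

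The norms $\|h_l\|$ are bounded. Thus (5.4) and the Cauchy–Schwarz inequality give

$$\operatorname{Var}(u^\top S_l)\ge c\,(u^\top\Gamma(z_l)u)^2-Ce^{-ck}.$$

Averaging over $l$, and using Jensen's inequality and (3.1), proves the claim.

*Asymptotic normality.* Since $T\ge n^\varepsilon$, we have $T^{-2}\sum_lE|S_l|^4\le k^C/T\to0$. Lyapunov's theorem gives

$$\Sigma^{-1/2}T^{-1/2}\sum_lS_l\Rightarrow N(0,I_p).$$

The third derivatives of $\hat J$ are $O_p(1)$ near $\theta_0$. Expanding $\nabla\hat J(\theta_0)$ about $\hat\theta$ yields

$$\sqrt n\,\hat\Gamma(\hat\theta-\theta_0)=-T^{-1/2}\sum_lS_l+O_p(\sqrt n\,\epsilon_n^2), \tag{5.5}$$

and the remainder is $O_p(k^Cn^{-1/2})$.

Put $\hat S_l=\sqrt\rho\,\nabla\hat J_l(\hat\theta)$, so that $n\hat\Sigma=T^{-1}\sum_l\hat S_l\hat S_l^\top$. Chebyshev's inequality gives $T^{-1}\sum_lS_lS_l^\top=\Sigma+O_p(k^CT^{-1/2})$. With probability tending to one,

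$$\frac1T\sum_l|\hat S_l-S_l|^2\le C\rho\,|\hat\theta-\theta_0|^2\,\frac1T\sum_{l,M}\hat I_{Ml}^2,$$

and the right side is $O_p(k^C/T)$. Hence $n\hat\Sigma=\Sigma+O_p(k^CT^{-1/2})$.

The inverse square root is Lipschitz on matrices with eigenvalues bounded below. So $(n\hat\Sigma)^{-1/2}-\Sigma^{-1/2}=O_p(k^CT^{-1/2})$. The right side of (5.5) is $O_p(k^C)$, and (ii) follows. $\square$

PROOF OF COROLLARY 3.4. It is enough to show that $G\succeq cI$ for large $T$. Indeed, $G\beta=-g$, so Lemma 4 then gives $\hat\beta-\beta=O_p(\epsilon_n)$. In both examples $\theta$ is a smooth function of $\beta$, and $\partial\beta/\partial\theta$ has full rank. Hence (3.1) holds for $P=\psi_0+\beta^\top\psi$, which in Example 2 we multiply by $c$ to make it a polynomial.

Suppose that the smallest eigenvalue of $G$ tends to zero along a subsequence. Along a further subsequence, the empirical distribution of the $x(l-1)$ converges to a measure $\nu$ that is invariant under the time-one map, and the corresponding unit eigenvectors converge to some $\alpha$. For $\nu$-almost every initial value, $\alpha^\top\psi$ vanishes on $[0,1]$, and so on $[0,\infty)$ by analyticity.

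By (3.2), $v$ is nonconstant for a set of initial values of positive $\nu$-measure. By the Poincaré recurrence theorem, there is therefore a bounded solution with $v$ nonconstant, $\alpha^\top\psi\equiv0$, and $x(l_j)\to x(0)$ for some integers $l_j\to\infty$. Call a function $\omega$ *recurrent* if $\omega(l_j+t)\to\omega(t)$ for all $t\ge0$. A recurrent function that is monotone, or that has a limit at infinity, is constant. We use the following fact.

(∗) A nonconstant recurrent analytic function $\omega$ satisfies no equation $R_1(\omega)\dot\omega=R_2(\omega)$ with polynomials $(R_1,R_2)\ne(0,0)$.

To see this, note that $\omega$ has a strict local extremum. Near it, a whole interval of values is crossed once upward and once downward. The equation forces $R_1=R_2=0$ at all these values.

In Example 2, $\alpha^\top\psi=0$ is an equation of the form excluded by (∗), with $\omega=v$. It remains to treat Example 1.

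If $\alpha_1=0$, then $v$ solves a nontrivial linear equation of order at most two with constant coefficients. Being bounded, recurrent and nonconstant, it equals $R\cos(\xi t+\varphi)$ with $R\xi\ne0$. The coefficient of $e^{4i(\xi t+\varphi)}$ in $\psi_0+\beta^\top\psi$ is then $(R/2)^4(i\xi+\sigma)\ne0$. This is a contradiction.

We may therefore rescale so that $\alpha_1=1$. At a zero of $v$, the relation $\alpha^\top\psi=0$ gives $\dot v=0$. Then $x_1=x_2=0$, and so $v\equiv0$. Thus $v$ has no zeros. Put $u=v^2$, $\omega=\dot v/v$ and $\kappa=1+\alpha_2$. The function $\omega$ is recurrent, and it is nonconstant because otherwise $v$ would be monotone. Dividing $\alpha^\top\psi=0$ by $v^2$ gives

$$\kappa\dot\omega+\alpha_2\omega^2+\alpha_3\omega+\alpha_4+u=0,\qquad \dot u=2u\omega. \tag{5.6}$$

If $\kappa=0$, then $u=\omega^2-\alpha_3\omega-\alpha_4$, and the second equation in (5.6) contradicts (∗).

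If $\kappa\ne0$, then (1.2) and (5.6) give

$$W=-\dot\omega-\omega^2-(\sigma+1)\omega+\sigma(r-1)=\frac{u-\omega^2}\kappa+\ell(\omega),$$

where $\ell$ is affine. Insert this in $\dot W+bW=u(\omega+\sigma)$, and remove $\dot u$ and $\dot\omega$ by (5.6). The result is an equation $uR_1(\omega)+R_2(\omega)=0$ with polynomials $R_1,R_2$. The coefficients of $u\omega$ and $\omega^3$ in it are

$$\frac2\kappa+\frac2{\kappa^2}-1\qquad\text{and}\qquad\frac{2\alpha_2}{\kappa^2}.$$

If the second is zero, then $\kappa=1$ and the first equals 3. Hence $(R_1,R_2)\ne(0,0)$. Substituting for $u$ from (5.6) contradicts (∗). $\square$

PROOF OF THEOREM 4.1. Both parts use the following construction. Smale's horseshoe [22] is a smooth diffeomorphism of the sphere with a compact invariant set $\Lambda$, on which it is conjugate to the full shift on two symbols. Its powers give full shifts on $2^j$ symbols. Let $\zeta(t)$ be the suspension flow, with return time one, of such a power.

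The subsets of $\Lambda$ with a given current symbol $s$ are disjoint and compact. Choose smooth functions $\chi_s$ on the sphere that equal one on the corresponding subset and zero on the others. If the $g_s$ are smooth functions with compact support in $(0,1)$, then $\sum_s\chi_sg_s$ is a smooth function on the suspension. Along the solution with symbols $s_1,s_2,\dots$, it equals $g_{s_l}$ in window $l$. Every symbol sequence occurs. Embedding the manifolds in Euclidean space and extending the functions gives systems of the form (1.1).

In each part we put a prior on the trajectories for each of two parameter values at distance $2\delta_n$. It suffices to show that the total variation distance between the two distributions of the data tends to zero.

*Part* (ii). Choose an integer $D>1/\varepsilon$ and use the symbols $s\in\{-1,1\}^D$. Let $b_1,\dots,b_{D+1}$ be bump functions with disjoint supports in $(0,1)$. For $\theta\in[-1,1]$, let the output in a window with symbol $s$ be

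$$\sum_{j=1}^Ds^{(j)}b_j+\theta\,s^{(1)}\cdots s^{(D)}\,b_{D+1}.$$

For large $k_0$, the $D+1$ amplitudes are linear functions of $\mathbf c(z)$, and their product is $\theta$. So Assumption 4 holds with $A=\mathcal K=\Lambda\times[-1,1]$.

Take independent uniform symbols. For both $\theta=1$ and $\theta=-1$, any $D$ of the amplitudes in a window are independent uniform signs. Given the sampling times, the two distributions of the data therefore agree unless some window contains more than $D$ observations. This event has probability at most $T(n/T)^{D+1}\le n^{1-\varepsilon D}\to0$.

*Part* (i). Use four symbols $0,1,2,3$. Let $b$ be a bump function in $(0,1)$ with integral one. For $j=1,2,3$, let $G_j(\zeta)$ equal $b$ in the windows with symbol $j$ and zero in the others. Add a state $u$ on the circle and a state $v\in[0,1]$, and set

$$\dot u=2\pi\big(vG_1+v^2G_2\big),\qquad \dot v=0,\qquad y=G_3\cdot\big(\cos u,\ \sin u,\ v,\ \theta+\varphi(u,v)\big),$$

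with $\theta\in[-1,1]$ and a smooth function $\varphi$ to be chosen. Let $\mathcal K$ consist of the points with $\zeta\in\Lambda$, and let $A$ consist of those with current symbol 3. On $A$ we have $c_0(z)=(\cos u,\sin u,v,\theta+\varphi(u,v))$, and on $\mathcal K\setminus A$ we have $c_0(z)=0$. So Assumption 4 holds with $k_0=0$.

Put $b_*=e\|b\|_\infty^2$ and $L_n=\lceil4e^{b_*}\rho+\log n\rceil$. Then $L_n\to\infty$, and $\eta_n=\log L_n/\log n\to0$. For integers $L\ge1$, define

$$\omega(L)=\min\{\eta_n^{-1/2}:n\ge3,\ L_n\ge L\},\qquad d_L=L^{-\omega(L)}.$$

Since $\omega(L)\to\infty$, the numbers $d_L$ decrease faster than every power of $L$. On the other hand, $\delta_n=d_{L_n}\ge n^{-\sqrt{\eta_n}}$. Let $\chi$ be a bump function supported in $[-1,1]$ with $\chi(0)=1$, and set

$$\varphi(u,v)=\sum_{L\ge1}d_L\cos(L^2u)\,\chi\big(4L^2(v-1/L)\big).$$

This function is smooth, and $\varphi(u,1/L)=d_L\cos(L^2u)$.

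Write $L=L_n$ and take $v=1/L$. Generate the symbols in independent cycles of $4L$ windows. In each cycle, draw $j_1$ and $j_2$ independently and uniformly from $\{0,\dots,L-1\}$. The first $2L$ windows contain $j_1$ ones and $j_2$ twos, and are completed with zeros. The last $2L$ windows have symbol 3. Since $L=o(T)$, Assumption 3 holds with $\tau=1/3$ for large $n$.

In the first half of a cycle the output is zero, and $u$ increases by $2\pi(Lj_1+j_2)/L^2$. In the second half $u$ is constant. Its values in the second halves are therefore independent and uniform on $u(0)+(2\pi/L^2)\mathbb Z$. We compare

$$(\theta,u(0))=(-\delta_n,0)\qquad\text{with}\qquad(\theta,u(0))=(\delta_n,\pi/L^2).$$

In both cases the fourth output is identically zero, and the third outputs agree. Let $\nu$ be the difference of the two distributions of $u$. It has total mass $|\nu|=2$, and it annihilates the trigonometric polynomials of degree less than $L^2$.

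Condition on the sampling times, so that the cycles are independent. In one cycle, the first two outputs have a sufficient statistic with distribution $N(R(\cos u,\sin u),I_2)$ given $u$. Here $R^2\le\|b\|_\infty^2N_0$, where $N_0$ is the number of observations in the second half of the cycle. Let $p_\pm$ be the two mixture densities of this statistic. The Cauchy–Schwarz inequality with respect to the standard normal density gives

$$\|p_+-p_-\|_1^2\le\iint e^{R^2\cos(u-u')}\,\nu(du)\,\nu(du')\le4\sum_{j\ge L^2}\frac{R^{2j}}{j!}\le4e^{-L^2}e^{b_*N_0}.$$

The variable $N_0$ is binomial with mean at most $2L\rho$. By the choice of $L$,

$$Ee^{b_*N_0}\le\exp(2L\rho\,e^{b_*})\le e^{L^2/2}.$$

So the expected total variation distance in one cycle is at most $e^{-L^2/4}$. Summing over the cycles gives at most $Te^{-(\log n)^2/4}$, which tends to zero. $\square$
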